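\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

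\title{Lengths of chains of cycles in flag domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  If a flag domain has only constant holomorphic functions, then any
  two of its points lie on a connected chain of compact cycles. We
  study how many cycles are needed. If the group is simple and not of
  Hermitian type, eight always suffice, whatever the dimension. For
  groups of Hermitian type, either four suffice, or the number is
  given, with an error of at most one, by a quotient of two ranks. In
  particular, six cycles join any two points of a non-classical period
  domain of even weight, while the period domain of a Calabi--Yau
  threefold requires about $h^{2,1}/2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A flag domain is an open orbit of a real semisimple group in a complex
flag manifold. The period domains of Hodge theory are the best known
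examples. Flag domains carry families of compact submanifolds, the
cycles, and much of their function theory is governed by connected
chains of these. Huckleberry showed that a flag domain without
non-constant holomorphic functions is connected by such chains,
\cite{Huc10}, \cite{Huc13}. Griffiths, Robles and Toledo \cite{GRT14}
proved this for non-classical domains with compact isotropy, and
deduced that their quotients by infinite, finitely generated discrete
groups are not algebraic. See \cite{Kol15} for further applications.

These theorems do not say how long the chains have to be. Following
\cite[sect.~3]{HHL17}, a flag domain is called \emph{$k$-cycle
connected} if $k$ cycles suffice for every pair of points, and the
question arises for which $k$, if any, a given domain has this
property. The quantitative results known to us concern points joined
by a single cycle. They are due to Huckleberry \cite{Huc10} and Hayama
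\cite{Hay15}, \cite{Hay22}; the last paper treats generic
$1$-connectedness of flag domains in Hermitian symmetric spaces. A
dimension count cannot answer the question, because the cycles that
stay inside the domain form only a Euclidean open subset of an
algebraic family.

In this paper we determine the least such $k$ for every flag domain, up
to an absolute additive constant, and up to one as soon as it exceeds
eight. The statements are Theorems~\ref{thm:main1} and~\ref{thm:main2}.
It turns out that long chains occur only for groups of Hermitian type,
where they are measured by the higher secant varieties of the highest
weight orbit in the tangent space of the bounded symmetric domain.
Section~\ref{sec:examples} works out the numbers for period domains,
and shows that both values allowed by Theorem~\ref{thm:main2} occur.

The upper bounds come from a factorization of real one-parameter groups
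into complex unipotent elements that have fixed points on a cycle.
Unipotent orbits have been used before to connect points to the base
cycle, see the discussion in \cite[sect.~3]{HHL17}. The point here is
that many commuting unipotent elements can be applied in one step
without moving the cycle out of the domain.

\section{Chains of cycles}

\subsection{Setup and definitions}

Our references for flag domains are \cite{Wol69} and \cite{FHW06}.

\begin{assumption}\label{ass:main}
  Let $G$ be a simply connected complex semisimple group, and let $G_0
  \subset G$ be a connected real form whose Lie algebra $\fg_0$ is
  simple and non-compact. Let $Z$ be a flag manifold of $G$, and let $D
  \subset Z$ be an open $G_0$-orbit.
\end{assumption}

\begin{notation}
  Fix a Cartan decomposition $\fg_0 = \fk_0 \oplus \fp_0$. We drop the
  index $0$ to denote complexifications, and write $X \mapsto \bar X$
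  for the conjugation of $\fg$ over $\fg_0$. Let $K_0 \subset K$ be the
  connected subgroups with Lie algebras $\fk_0 \subset \fk$.

  There is a unique compact $K$-orbit $C_0 \subset D$, the \emph{base
  cycle}, and $K_0$ is transitive on it. Choose $z_0 \in C_0$ and let
  $Q \subset G$ be its stabilizer, with Lie algebra $\fq$. Then $\fq$
  contains a maximally compact Cartan subalgebra $\fh_0 = \ft_0 \oplus
  \fa'_0$ of $\fg_0$, where $\ft_0$ is a Cartan subalgebra of $\fk_0$
  and $\fa'_0 \subset \fp_0$.
\end{notation}

\begin{defn}
  Let $J \subset G$ be the stabilizer of $C_0$. The \emph{cycle space}
  $\mathcal M_D$ is the connected component of
  $$
  \{ gC_0 \,:\, g \in G,\ gC_0 \subset D\} \subset G/J
  $$
  that contains $C_0$. Its members are the \emph{cycles}. A \emph{chain
  of length $m$} is a sequence of $m$ cycles in which consecutive
  members intersect. It \emph{joins} $z$ to $z'$ if $z$ lies on the
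  first member and $z'$ on the last.

  The \emph{length} $\ell(D)$ is the least $m$ such that any two points
  of $D$ are joined by a chain of length $m$. If there is no such
  number, set $\ell(D) = \infty$.
\end{defn}

\begin{rem}
  Members of a chain may be repeated. Thus $D$ is $k$-cycle connected
  if and only if $k \geq \ell(D)$. A flag domain of an arbitrary
  semisimple group is a product of flag manifolds and of domains as in
  Assumption~\ref{ass:main}, and its length is the maximum of the
  lengths of the factors. The assumption is therefore no restriction.
\end{rem}

\subsection{Reduction to a maximal flat}

For $g \in G_0$, let $c(g)$ be the least number $m$, possibly infinite,
for which there is a chain of length $m+1$ that starts with $C_0$ and
ends with $gC_0$. For a linear subspace $\mathfrak b \subset \fp_0$,
put
$$
c(\mathfrak b) := \sup \{ c(\exp Y) \,:\, Y \in \mathfrak b\}.
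$$

\begin{prop}\label{prop:flat}
  The following hold.
  \begin{enumerate}
  \item If $k \in K_0$, then $c(\Ad(k) \mathfrak b) = c(\mathfrak b)$.
  \item If $[\mathfrak b, \mathfrak b'] = 0$, then $c(\mathfrak b +
    \mathfrak b') \leq c(\mathfrak b) + c(\mathfrak b')$.
  \item If $\fa_0 \subset \fp_0$ is a maximal abelian subspace, then
    $\ell(D) \leq c(\fa_0) + 1$.
  \end{enumerate}
\end{prop}

\begin{proof}
  The group $G_0$ acts on the set of chains, and $K_0$ stabilizes
  $C_0$. Hence $c(gh) \leq c(g) + c(h)$, and $c$ is constant on
  $K_0$-double cosets. This gives (1) and (2). Any two points of $D$
  lie on cycles $gC_0$ and $hC_0$ with $g, h \in G_0$, and are
  therefore joined by a chain of length $c(g^{-1}h)+1$. Now use $G_0 =
  K_0 \exp(\fa_0) K_0$.
\end{proof}

\section{Statement of the main results}

\subsection{The rank of a flag domain of Hermitian type}

Recall that $\fg_0$ is of \emph{Hermitian type} if $\fk$ is not
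semisimple. In this case there is a central element $\zeta \in \fk$ and
a decomposition $\fp = \fp^+ \oplus \fp^-$ into conjugate, irreducible,
abelian summands on which $\ad \zeta$ acts as $\pm 1$.

The \emph{rank} $\rk X$ of a vector $X \in \fp^\pm$ is the least number
of elements in the $K$-orbit of highest weight vectors that have sum
$X$. Its largest value is the real rank $r$ of $\fg_0$. For
$\mathfrak{su}(p,q)$ and $\mathfrak{sp}(2r,\R)$, this is the usual rank
of a rectangular or of a symmetric matrix.

\begin{defn}
  If $\fg_0$ is of Hermitian type, set
  $$
  \rho_\pm := \max \{ \rk X \,:\, X \in \fq \cap \fp^\pm \}
  \quad\text{and}\quad
  \rho := \min\{\rho_+, \rho_-\}.
  $$
\end{defn}

Since $K$ is transitive on $C_0$, these numbers do not depend on $z_0$.

\subsection{Main results}

Assumption~\ref{ass:main} is in force in all statements.

\begin{thm}\label{thm:main1}
  If $\fg_0$ is not of Hermitian type, then $\ell(D) \leq 8$. If
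  $\fg_0$ is in addition classical, then $\ell(D) \leq 6$.
\end{thm}

\begin{thm}\label{thm:main2}
  Let $\fg_0$ be of Hermitian type and of real rank $r$.
  \begin{enumerate}
  \item If $\rho \geq r/2$, then $\ell(D) \leq 4$.
  \item If $0 < \rho < r/2$, then
    $$
    \left\lceil \frac{r}{\rho} \right\rceil \;\leq\; \ell(D) \;\leq\;
    \left\lceil \frac{r}{\rho} \right\rceil + 1.
    $$
  \item If $\rho = 0$, then $D$ contains two points that are not joined
    by any chain.
  \end{enumerate}
\end{thm}

\begin{rem}
  Both bounds in Theorem~\ref{thm:main2}(2) are attained, see
  Proposition~\ref{prop:grass}. We do not claim that the constants $4$,
  $6$ and $8$ are optimal.
\end{rem}

\begin{cor}
  If any two points of $D$ are joined by some chain, then $D$ is
  $k$-cycle connected for $k = \max\{8, r+1\}$, where $r$ is the real
  rank of $\fg_0$. \qed
\end{cor}

The length of $D$ can also be read off, up to a bounded error, from the
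chains near a single point.

\begin{cor}\label{cor:generic}
  Suppose that the set of points joined to $z_0$ by a chain of length
  $k$ has non-empty interior. Then $\ell(D) \leq \max\{8, k+2\}$.
\end{cor}

\section{Facts used in the proofs}

\subsection{The shape of the cycle space}

We need two parts of the description of $\mathcal M_D$ in terms of the
domain of Akhiezer and Gindikin \cite{AG90}. This description is the
outcome of several papers, among them \cite{WZ00}, \cite{HW03} and
\cite{FH05}. A complete account is in \cite[part~II]{FHW06}.

\begin{fact}\label{fact:crown}
  Let $Y \in \fp_0$ be such that all eigenvalues of $\ad Y$ have
  absolute value less than $\pi/2$. Then $g \exp(iY) C_0 \in \mathcal
  M_D$ for all $g \in G_0$.
\end{fact}

In the Hermitian case, let $P := K \exp(\fp^-)$ and let $o \in G/P$ be
the base point. We regard $\fp^+$ as an open subset of $G/P$ by means
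of $b \mapsto \exp(b) o$. The orbit $\mathcal B := G_0 o$ is a bounded
domain in $\fp^+$.

\begin{fact}\label{fact:hermcycle}
  Let $\fg_0$ be of Hermitian type. If $J = P$, then $\mathcal M_D =
  \mathcal B$. If $J = K$, then $\mathcal M_D$ is the product of
  $\mathcal B$ and its conjugate domain, under the open embedding $G/K
  \subset G/P \times G/K\exp(\fp^+)$. In either case, the projection
  $G/J \to G/P$ maps $\mathcal M_D$ into $\mathcal B$.
\end{fact}

\subsection{Commuting triples}

\begin{defn}
  A \emph{system} is a finite family $(E_j, H_j, F_j)_{j \in I}$ of
  pairwise commuting $\mathfrak{sl}_2$-triples with $E_j \in \fp$ and
  $F_j = \bar E_j$. Put $Y_j := E_j + F_j \in \fp_0$, and let $\fa_I
  \subset \fp_0$ be the real span of the $Y_j$.

  A subset $I' \subset I$ is \emph{small} if, for all real numbers
  $\sigma_j$, the eigenvalues of $\ad \sum_{j \in I'} \sigma_j H_j$
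  have absolute value at most $2 \max |\sigma_j|$.
\end{defn}

Each triple of a system defines a homomorphism $SL_2(\C) \to G$ that
maps $SU(1,1)$ into $G_0$ and the diagonal torus $T$ into $K$.

A root of $(\fg, \fh)$ is \emph{non-compact imaginary} if it vanishes
on $\fa'_0$ and its root space lies in $\fp$. A strongly orthogonal set
$I$ of such roots defines a system, with $E_\beta$ a suitable root
vector for $\beta \in I$. This system is small if
\begin{equation}\label{eq:small}
  \sum_{\beta \in I} |\langle \alpha, \beta^\vee \rangle| \leq 2
  \quad \text{for all roots } \alpha.
\end{equation}

\begin{fact}[{\cite[sect.~VI.7]{Kna02}}]\label{fact:cayley}
  There is a strongly orthogonal set $\Gamma$ of non-compact imaginary
  roots such that $\fa'_0 \oplus \fa_\Gamma$ is maximal abelian in
  $\fp_0$. Any strongly orthogonal set of such roots has this property
  if $\dim \fa'_0 + |\Gamma|$ equals the real rank.
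\end{fact}

\subsection{Rank in the Hermitian case}

\begin{fact}[{\cite{Moo64}, \cite{Loo77}}]\label{fact:frame}
  Let $\fg_0$ be of Hermitian type. There is a system indexed by $\{1,
  \ldots, r\}$, with all $E_j \in \fp^+$, that has the following
  properties.
  \begin{enumerate}
  \item The whole index set is small, and the $Y_j$ span a maximal
    abelian subspace of $\fp_0$.
  \item Every permutation of the $E_j$ is induced by an element of
    $K_0$.
  \item Every vector of rank $d$ in $\fp^+$ is $K_0$-conjugate to a sum
    $\sum_{j \leq d} c_j E_j$ with all $c_j > 0$, and such sums have
    rank $d$. The vectors of rank $d$ form one $K$-orbit, and those of
    rank at most $d$ form a closed set.
  \end{enumerate}
\end{fact}

The closed sets in (3) are the cones over the higher secant varieties
of the highest weight orbit. A case by case description is found in
\cite[sect.~6.2]{HK05}.

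The next two lemmas are standard. We include the short proofs.

\begin{lem}\label{lem:invariance}
  If $g \in G_0$ and $b, b' \in \mathcal B$, then $\rk(gb - gb') =
  \rk(b - b')$.
\end{lem}

\begin{proof}
  The vector field of an element $X \in \fp^-$ has the value $\frac12
  [b,[b,X]] \in [\fk, b]$ at the point $b \in \fp^+$. It is thus
  tangent to all $K$-orbits. It follows that the closure in $G/P$ of
  each set $\{\rk \leq d\}$ is $P$-stable. Write $g \exp(b') =
  \exp(gb')\, p$ with $p \in P$. Then $gb - gb' = p \cdot (b-b')$, and
  the claim follows.
\end{proof}

\begin{lem}\label{lem:orbit}
  Let $R \subset G$ be a connected algebraic subgroup whose Lie algebra
  $\mathfrak r$ contains $\zeta$. Then $Ro \cap \fp^+ = \mathfrak r
  \cap \fp^+$.
\end{lem}

\begin{proof}
  The algebra $\mathfrak r$ is the sum of its intersections with
  $\fp^-$, $\fk$ and $\fp^+$. The irreducible variety $Ro$ therefore
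  has the same dimension as its subvariety $\exp(\mathfrak r \cap
  \fp^+) o$, which is closed in $\fp^+$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}}

\subsection{Construction of chains}

Consider the cone
$$
\mathcal N := \{ X \in \fp \,:\, \text{the vector field of $X$ on $Z$
  has a zero on $C_0$} \} = \Ad(K)(\fq \cap \fp).
$$
It is closed because $C_0$ is compact. If $X \in \mathcal N$ and $g \in
G$, then $gC_0$ and $g\exp(X)C_0$ intersect. The following proposition
is the source of all our upper bounds.

\begin{prop}\label{prop:schedule}
  Let $(E_j, H_j, F_j)_{j \in I}$ be a system. Suppose that for each $j
  \in I$ we are given two distinct numbers $p_j, n_j \in \{1, \ldots,
  m\}$ such that the following holds for every $k \in \{1, \ldots,
  m\}$.
  \begin{enumerate}
  \item The complex span of $\{E_j : p_j = k\} \cup \{F_j : n_j = k\}$
    is contained in $\mathcal N$.
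  \item The set $I(k) := \{ j : \min(p_j, n_j) \leq k < \max(p_j,
    n_j)\}$ is small.
  \end{enumerate}
  Then $c(\fa_I) \leq m$.
\end{prop}

\begin{proof}
  We start with two computations in $SL_2(\C)$, where $E, H, F$ is the
  standard basis and $Y = E+F$. For $t \in \R$, put $\tau = \tanh t$
  and $\tau' = \sinh t \cosh t$. Multiplying matrices, one finds that
  \begin{equation}\label{eq:gauss}
    \exp(tY) = \exp(\tau E) \exp(\tau' F)\, d
    = \exp(\tau F) \exp(\tau' E)\, d^{-1},
  \end{equation}
  where $d = \operatorname{diag}(1/\cosh t, \cosh t) \in T$. Second, we
  claim that
  \begin{equation}\label{eq:sl2crown}
    \exp(\tau E),\ \exp(\tau F) \in SU(1,1) \exp(i\sigma Y)\, T
    \quad \text{for some } \sigma \in [0, \pi/4).
  \end{equation}
  To see this, identify $SL_2(\C)/T$ with the set of pairs of distinct
  points of $\mathbb P_1$, with base point $(0, \infty)$. The
  $SU(1,1)$-orbit of a pair $(x,y)$ with $|x| < 1 < |y|$ is determined
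  by the Poincar\'e distance between $x$ and $1/\bar y$. For the pair
  $\exp(i\sigma Y)(0,\infty)$ these two points are $\pm i \tan \sigma$,
  so every such orbit is reached with $\sigma \in [0,\pi/4)$. The two
  unipotent elements give the pairs $(\tau, \infty)$ and $(0, 1/\tau)$,
  and $|\tau| < 1$. This shows \eqref{eq:sl2crown}.

  Now let $a = \exp \sum t_j Y_j$, and define $\tau_j$, $\tau'_j$ from
  $t_j$ as above. Put $(x_j, y_j) := (\tau_j, \tau'_j)$ if $p_j < n_j$,
  and $(x_j, y_j) := (\tau'_j, \tau_j)$ otherwise. Set
  $$
  X_k := \sum_{p_j = k} x_j E_j + \sum_{n_j = k} y_j F_j
  \quad\text{and}\quad
  g_k := \exp(X_1) \cdots \exp(X_k),
  $$
  with $g_0 = 1$. By (1), the translates $g_{k-1}C_0$ and $g_kC_0$
  intersect. Since the triples commute, \eqref{eq:gauss} gives $g_m \in
  aK$, so that $g_mC_0 = aC_0$.

  It remains to check that each $g_kC_0$ is a cycle. The element $g_k$
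  is a product of commuting factors, one from each copy of $SL_2(\C)$.
  If $j \notin I(k)$, the $j$-th factor comes from $SU(1,1)\,T$, by
  \eqref{eq:gauss}. If $j \in I(k)$, it is $\exp(\tau_j E_j)$ or
  $\exp(\tau_j F_j)$. By \eqref{eq:sl2crown},
  $$
  g_k \in G_0 \exp\Bigl( i \sum_{j \in I(k)} \sigma_j Y_j \Bigr) K
  \quad \text{with } 0 \leq \sigma_j < \pi/4.
  $$
  The element $\sum \sigma_j Y_j$ is conjugate to $\sum \sigma_j H_j$.
  By (2), its eigenvalues on $\fg$ have absolute value less than
  $\pi/2$, and Fact~\ref{fact:crown} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main1}}

Assume that $\fk$ is semisimple. Its Weyl group $W_K$ permutes the
non-compact imaginary roots. Write $\Delta(\fq)$ for the set of roots
of $\fq$.

\subsubsection*{Step 1: Reversible sets of roots}

Let $\Gamma$ be as in Fact~\ref{fact:cayley}. Call a subset $I \subset
\Gamma$ \emph{reversible} if, after changing the signs of some of its
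members, both $I$ and $-I$ are $W_K$-conjugate to subsets of
$\Delta(\fq)$. A change of sign exchanges $E_\beta$ and $F_\beta$, and
does not affect $\fa_I$ or smallness.

Subsets of reversible sets are reversible. Since $\Delta(\fq)$ contains
at least one of each pair of opposite roots, $I$ is reversible whenever
some element of $W_K$ acts on it as $-1$.

Every set $\{\beta\}$ is reversible. In fact, $\Delta(\fq)$ consists of
the roots in a closed half space, and $\sum_{w \in W_K} w\beta = 0$
because $\fk$ is semisimple. Hence both $W_K\beta$ and $-W_K\beta$ meet
$\Delta(\fq)$.

\begin{lem}\label{lem:cost}
  We have $c(\fa'_0) \leq 1$. If $I \subset \Gamma$ is reversible and
  small, then $c(\fa_I) \leq 2$. If $I$ is reversible and a disjoint
  union of two small sets, then $c(\fa_I) \leq 3$.
\end{lem}

\begin{proof}
  The group $\exp \fa'_0$ fixes $z_0$, which gives the first claim. If
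  $I$ is reversible, we can choose the signs so that the span of the
  $E_\beta$ and the span of the $F_\beta$ both lie in $\mathcal N$. For
  the second claim, apply Proposition~\ref{prop:schedule} with
  $(p_\beta, n_\beta) = (1,2)$. For the third, take $(p_\beta, n_\beta)
  = (1,2)$ on one of the small sets and $(p_\beta, n_\beta) = (3,2)$ on
  the other.
\end{proof}

Put $\fa_0 = \fa'_0 \oplus \fa_\Gamma$. By Proposition~\ref{prop:flat},
it suffices to show that $c(\fa_0) \leq 7$, and that $c(\fa_0) \leq 5$
in the classical cases. We do this by partitioning $\Gamma$ and adding
up the bounds of Lemma~\ref{lem:cost}. If $\fg_0$ is a complex Lie
algebra or $\mathfrak{su}^*(2n)$, then $\Gamma$ is empty and $c(\fa_0)
\leq 1$.

\subsubsection*{Step 2: The remaining classical algebras}

We write $e_i$ and $f_i$ for the standard coordinates on the Cartan
subalgebras of the first and second factor of $\fk$. In each case,
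smallness is immediate from \eqref{eq:small}.

For $\mathfrak{sp}(p,q)$ with $p \leq q$, take $\Gamma = \{e_i + f_i :
i \leq p\}$. This set is small and $-1 \in W_K$. Hence $c(\fa_0) \leq
2$.

For $\mathfrak{sl}(n,\R)$ with $n \geq 3$, take $\Gamma = \{2e_i : i
\leq n/2\}$. As roots of $\mathfrak{sl}(n,\C)$, these involve disjoint
pairs of indices, so $\Gamma$ is small. The group $W_K$ contains all
even sign changes. Thus $\Gamma$ is the union of a reversible set and
at most one further root, and $c(\fa_0) \leq 1+2+2$.

For $\mathfrak{so}(p,q)$ with $p \leq q$, $p + q \geq 5$ and $p \neq
2$, put $m = \lfloor p/2 \rfloor$ and
$$
\Gamma' := \{e_i + f_i : i \leq m\} \cup \{e_i - f_i : i \leq m\}.
$$
Each of these two sets is small. There are two cases.
\begin{itemize}
\item Let $p$ be odd. If $q$ is odd, then $\dim \fa'_0 = 1$ and we take
  $\Gamma = \Gamma'$. If $q$ is even, then $\fa'_0 = 0$ and we take
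  $\Gamma = \Gamma' \cup \{f_{m+1}\}$. In both situations $W_K$
  contains an element that changes the signs of all $e_i$ and $f_i$
  with $i \leq m$; for even $q$, the coordinate $f_{m+1}$ is available
  to correct the parity. Hence $c(\fa_0) \leq 3+2$.
\item Let $p$ be even. Then $m \geq 2$, $\fa'_0 = 0$ and $\Gamma =
  \Gamma'$. The roots that belong to any even number of indices $i$
  form a reversible set. If $m$ is even, we get $c(\fa_0) \leq 3$. If
  $m$ is odd, split off $\{e_m + f_m, e_m - f_m\}$. This pair is small,
  and it is contained in the reversible set with indices $m-1$ and $m$.
  Hence $c(\fa_0) \leq 3+2$.
\end{itemize}

\subsubsection*{Step 3: The exceptional algebras}

The split form of $G_2$ has a long non-compact root $\beta$, and
$\{\beta\}$ is small. The Weyl group acts irreducibly on the plane
$\fa_0$, which is therefore spanned by two $K_0$-conjugates of
$Y_\beta$. This gives $c(\fa_0) \leq 2+2$.

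For the two non-compact forms of $F_4$, we have $\fa'_0 = 0$, $|\Gamma|
\leq 4$ and $-1 \in W_K$. Every single root is small, so $c(\fa_0) \leq
3+3$.

In type $E$, any two orthogonal roots form a small set. Every
reversible set $I$ with at most four elements thus has $c(\fa_I) \leq
3$. The semisimple possibilities for $\fk$ are
$$
C_4,\quad F_4,\quad D_6A_1,\quad D_8,\quad E_7A_1,\quad A_5A_1,\quad
A_7.
$$
In the first five cases, $-1 \in W_K$. For $C_4$ and $F_4$ we have
$|\Gamma| \leq 4$, and $c(\fa_0) \leq 1+3$. In the next three cases,
$\fa'_0 = 0$ and $|\Gamma| \leq 8$, and $c(\fa_0) \leq 3+3$.

In the last two cases, $\fa'_0 = 0$ and $|\Gamma| \leq 7$. The module
$\fp$ is $\bigwedge^3 \C^6 \otimes \C^2$ or $\bigwedge^4 \C^8$, so
$W_K$ is transitive on the non-compact roots. At least half of these
belong to $\Delta(\fq)$. Choose the signs so that $\Gamma \subset
\Delta(\fq)$. If $I \subset \Gamma$ is any subset, averaging over $W_K$
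yields an element $w$ such that $-w\beta \in \Delta(\fq)$ for at least
half of the $\beta \in I$. These $\beta$ form a reversible set.
Repeating the argument, we partition $\Gamma$ into reversible sets with
at most $4$, $2$ and $1$ elements. Hence $c(\fa_0) \leq 3+2+2$, and
Theorem~\ref{thm:main1} is proved. \qed

\subsection{Proof of Theorem~\ref{thm:main2}}

Exchanging $\fp^+$ and $\fp^-$ if necessary, we assume that $\rho =
\rho_+$. Put $\fs := \fq \cap \fp^+$. We use the system of
Fact~\ref{fact:frame}. After replacing $z_0$ by a $K_0$-translate, we
may assume that $\fs$ contains a vector
$$
X = \sum_{j \leq \rho} c_j E_j \quad \text{with all } c_j > 0.
$$
Note that $\zeta \in \ft \subset \fq$. The algebra $\fq$ is therefore
the sum of its intersections with $\fp^-$, $\fk$ and $\fp^+$.

\subsubsection*{Step 1: Linear subspaces of $\mathcal N$}

The rank of $X$ is maximal in $\fs$. A neighborhood of $X$ in $\fs$
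thus lies in the $K$-orbit of $X$, and passing to tangent spaces gives
\begin{equation}\label{eq:tangent}
  \fs \subset [\fk, X].
\end{equation}
For spaces of matrices, this observation goes back to Flanders
\cite{Fla62}.

\begin{lem}\label{lem:mixed}
  Let $I, I' \subset \{1, \ldots, r\}$ be disjoint sets with $|I| \leq
  \rho$ and $|I'| \leq r - \rho$. Then the span of $\{E_j : j \in I\}
  \cup \{F_j : j \in I'\}$ is contained in $\mathcal N$. Moreover,
  $\rho_- \geq r - \rho$.
\end{lem}

\begin{proof}
  Let $j > \rho$. Since $[X, F_j] = 0$, the vector $F_j$ is orthogonal
  to $[\fk, X]$ for the Killing form. By \eqref{eq:tangent}, it is
  orthogonal to $\fs$. It is also orthogonal to $\fk \oplus \fp^-$, and
  hence to all of $\fq$. The orthogonal space of a parabolic subalgebra
  is its nilradical, so $F_j \in \fq$.

  It follows that $\rho_- \geq r - \rho$, and that $X + \sum_{j > \rho}
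  F_j \in \mathcal N$. The torus in $K$ generated by the $H_j$ rescales
  the $r$ summands independently. As $\mathcal N$ is closed and
  $K$-stable, it contains their span. The general statement follows by
  permuting the indices, using Fact~\ref{fact:frame}(2).
\end{proof}

\subsubsection*{Step 2: The upper bounds}

Condition (2) of Proposition~\ref{prop:schedule} holds automatically,
by Fact~\ref{fact:frame}(1).

Let $0 < \rho < r/2$ and $s = \lceil r/\rho \rceil$. Partition $\{1,
\ldots, r\}$ into sets $I_1, \ldots, I_s$ with at most $\rho$ elements
each. For $j \in I_k$, put $p_j = k$, and let $n_j$ be $k-1$ modulo
$s$. Since $\rho \leq r - \rho$, Lemma~\ref{lem:mixed} gives condition
(1). Propositions~\ref{prop:schedule} and~\ref{prop:flat} then show
that $\ell(D) \leq s+1$.

Let $\rho \geq r/2$. Put $(p_j, n_j) = (1,2)$ for $j \leq \rho$, and
$(p_j, n_j) = (3,1)$ for $j > \rho$. For $k = 1$ and $k = 3$, condition
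(1) follows from Lemma~\ref{lem:mixed}. For $k=2$, it holds because
$\mathcal N$ contains all vectors in $\fp^-$ of rank at most $\rho_-$,
and $\rho \leq \rho_-$. We obtain $\ell(D) \leq 4$.

\subsubsection*{Step 3: The point of $\mathcal B$ attached to a cycle}

For the rest of the proof, let $\rho < r/2$. Then $\rho_- > \rho_+$ by
Lemma~\ref{lem:mixed}. We claim that $J = K$ or $J = P$.

The Lie algebra $\mathfrak j$ of $J$ is a $K$-module with $\fk \subset
\mathfrak j \subset \fk + \fq$. It does not contain $\fp^+$, because
$\rho_+ < r$. So either $\mathfrak j = \fk \oplus \fp^-$ and $J = P$,
or $\mathfrak j = \fk$. In the latter case, an element $g \in J$
preserves or exchanges $\fp^+$ and $\fp^-$. If it preserves them, it
lies in $K$. If it exchanges them, multiply it by an element of $K$ so
that it fixes $z_0$. It then maps $\fq \cap \fp^+$ onto $\fq \cap
\fp^-$ and preserves ranks, contrary to $\rho_- > \rho_+$. This proves
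the claim.

By Fact~\ref{fact:hermcycle}, we have a $G_0$-equivariant map
$$
\mu : \mathcal M_D \to \mathcal B, \quad gC_0 \mapsto go.
$$
If $z_0 \in gC_0$, then $g \in QK$. Lemma~\ref{lem:orbit} therefore
gives
\begin{equation}\label{eq:slice}
  \mu(C) \in \fs \quad \text{for every cycle $C$ through $z_0$.}
\end{equation}
Any point of $D$ can be moved to $z_0$ by $G_0$. Since $\fs$ is a
linear space, \eqref{eq:slice} and Lemma~\ref{lem:invariance} show that
$\rk(\mu(C) - \mu(C')) \leq \rho$ whenever the cycles $C$ and $C'$
intersect. The rank is subadditive. Hence, if $C$ and $C'$ are the
first and last member of a chain of length $m$, then
\begin{equation}\label{eq:chainrank}
  \rk(\mu(C') - \mu(C)) \leq (m-1)\rho.
\end{equation}

\subsubsection*{Step 4: Two distant points}

Let $E$, $H$, $F$ be the sums of the $E_j$, $H_j$, $F_j$ over all $j >
\rho$. They form an $\mathfrak{sl}_2$-triple, and $\rk E = r - \rho$.
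Put $a := \exp(E+F) \in G_0$. We will show that for all cycles $C \ni
z_0$ and $C' \ni az_0$,
\begin{equation}\label{eq:far}
  \rk(\mu(C') - \mu(C)) \geq r - \rho.
\end{equation}

Let $V \subset \fp^+$ be the sum of the eigenspaces of $\ad H$ with
eigenvalue at most $1$. We have $(\ad F)^2 \fk \subset [\fp^-, \fp^-] =
0$, so the eigenvalues of $\ad H$ on $\fk$ are at most $1$. Since
$[H,X] = 0$, the inclusion \eqref{eq:tangent} gives $\fs \subset V$.

Let $R$ be the parabolic subgroup whose Lie algebra $\mathfrak r$ is
the sum of the eigenspaces of $\ad(H - \zeta)$ with non-positive
eigenvalue. Then $\mathfrak r$ contains $\zeta$, $H$ and $F$, and
$\mathfrak r \cap \fp^+ = V$. By \eqref{eq:gauss}, we can write $a =
\exp(\tau E)\, h$ with $\tau = \tanh 1$ and $h \in R$.

By \eqref{eq:slice}, $\mu(C) = b$ and $\mu(C') = ab'$ with $b, b' \in
\fs \cap \mathcal B \subset Ro$. The point $hb' = ab' - \tau E$ lies in
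$Ro \cap \fp^+$, which equals $V$ by Lemma~\ref{lem:orbit}. Thus
$$
\mu(C') - \mu(C) = \tau E + v \quad \text{for some } v \in V.
$$
For real $\lambda$, the vectors $e^{-2\lambda} \Ad(\exp \lambda H)(\tau
E + v)$ all have the same rank, and they converge to $\tau E$ as
$\lambda \to \infty$. The rank cannot go up in a limit, so
\eqref{eq:far} holds.

If a chain of length $m$ joins $z_0$ to $az_0$, then
\eqref{eq:chainrank} and \eqref{eq:far} give $m\rho \geq r$. For $\rho
> 0$ this is the lower bound in (2). For $\rho = 0$ it proves (3).
\qed

\subsection{Proof of Corollary~\ref{cor:generic}}

By the two theorems, we may assume that $\fg_0$ is of Hermitian type
and that $\rho = \rho_+ < r/2$. The elements $g \in G_0$ with $\rk(go)
= r$ are dense in $G_0$. For one of them, $gz_0$ is therefore joined to
$z_0$ by a chain of length $k$. Add $C_0$ and $gC_0$ to its ends.
Inequality \eqref{eq:chainrank} gives $r \leq (k+1)\rho$. Thus $\rho >
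0$, and $\ell(D) \leq \lceil r/\rho \rceil + 1 \leq k+2$. \qed

\section{Examples}
\label{sec:examples}

\subsection{Grassmannians of positive subspaces}

Let $0 < k < p$ and $q > 0$. Let $D$ be the set of positive definite
$k$-planes in $\C^{p,q}$, a flag domain of $SU(p,q)$. With $\fp^+ =
\operatorname{Hom}(\C^p, \C^q)$, the space $\fq \cap \fp^+$ consists of
the maps that vanish on a fixed $k$-plane, and $\fp^- \subset \fq$. So
$$
r = \min(p,q) \quad\text{and}\quad \rho = \min(p-k, q).
$$
The cycles are the Grassmannians $\Gr(k,W)$ of the positive definite
$p$-planes $W$. Such planes are the graphs of the strict contractions
$T \in \fp^+$, and two cycles intersect if and only if $\rk(T - T')
\leq p-k$.

\begin{prop}\label{prop:grass}
  In this setup,
  $$
  \ell(D) = \left\lceil \frac{\min(k,q)}{p-k} \right\rceil + 1.
  $$
  This equals $\lceil r/\rho \rceil$ if $p \leq q$, and $\lceil r/\rho
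  \rceil + 1$ if $p-k \leq q \leq k$.
\end{prop}

\begin{proof}
  Let $L, L' \in D$, and choose a positive definite $p$-plane $W
  \supset L$. The intersection of $W$ with the orthogonal complement of
  $L'$ contains a subspace $U$ of dimension $p-k$. Then $W' = L' \oplus
  U$ is a positive definite $p$-plane. Moving $W$ to $\C^p$, we see
  that $W'$ is the graph of a strict contraction $T'$ of rank at most
  $\min(k,q)$. The partial sums of the singular value decomposition of
  $T'$ are again strict contractions. Adding $p-k$ terms at a time
  gives a chain of the required length.

  Conversely, let $L \subset \C^p$, and let $L'$ be the graph of a
  strict contraction $L \to \C^q$ of rank $\min(k,q)$. If the graphs of
  $T$ and $T'$ contain $L$ and $L'$, respectively, then restriction to
  $L$ shows that $\rk(T'-T) \geq \min(k,q)$. No shorter chain can
  therefore join $L$ to $L'$.
\end{proof}

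\subsection{Period domains of even weight}

Let $D$ be a connected component of a period domain of even weight,
with simple non-compact group $SO(p,q)$. If $p,q \neq 2$,
Theorem~\ref{thm:main1} applies. Otherwise $r \leq 2$, and either $\rho
= 0$ or $\rho \geq r/2$. Recall that $D$ is called \emph{non-classical}
if it does not fiber equivariantly, holomorphically or
anti-holomorphically, over a Hermitian symmetric domain. Non-classical
domains are connected by chains, \cite{GRT14}, which excludes $\rho =
0$.

\begin{cor}
  Any two points of a non-classical period domain of even weight are
  joined by a chain of six cycles. \qed
\end{cor}

\subsection{Period domains of weight three}

Let $D$ classify polarized Hodge structures of weight three with
$h^{3,0} = a \geq 1$ and $h^{2,1} = b \geq 1$. Then $\fg_0 =
\mathfrak{sp}(2r, \R)$ with $r = a+b$, and
$$
\fp^+ = \Sym^2(H^{3,0} \oplus H^{1,2}), \qquad
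\fp^- = \Sym^2(H^{2,1} \oplus H^{0,3}).
$$
A product $H^{i,3-i} \cdot H^{j,3-j}$ preserves the Hodge filtration if
and only if $i+j \geq 3$. Thus $\fq \cap \fp^+$ consists of the
symmetric matrices with a vanishing diagonal block of size $b$, and
$\fq \cap \fp^- = \Sym^2 H^{2,1}$. It follows that $\rho_+ = a +
\min(a,b)$ and $\rho_- = b$. Hence $\rho = \min(2a, b)$, and
Theorem~\ref{thm:main2} reads as follows.

\begin{cor}
  If $a \leq b \leq 3a$, then $\ell(D) \leq 4$. In all other cases,
  $\ell(D)$ equals $s$ or $s+1$, where
  $$
  s = \left\lceil \frac{a+b}{\min(2a,b)} \right\rceil.
  $$
  In particular, for Hodge numbers $(1,h,h,1)$ with $h \geq 4$, the
  length is $\lceil (h+1)/2 \rceil$ or $\lceil (h+3)/2 \rceil$. \qed
\end{cor}

For the period domain of the quintic threefold, where $h = 101$, the
length is therefore $51$ or $52$.

\end{document}
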